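# Hurwitz-type matrices with arbitrary rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyachenko characterized the totally nonnegative Hurwitz-type matrices of two doubly infinite series. We drop the requirement that the second family of rows be generated by one series, or be periodic at all. We describe every totally nonnegative matrix obtained from a four-way infinite Toeplitz matrix of rank greater than one by adding any number of rows in any positions. Rows between the Toeplitz rows are governed by the zeros of the generating function, and rows beyond them by its poles. In particular, a Hurwitz-type matrix is totally nonnegative as soon as its minors involving at most one fixed row of the second series are nonnegative.

## 1 Introduction

**Definition.** A real matrix with linearly ordered rows and columns is *totally nonnegative* if all its minors are nonnegative, and *strictly totally positive* if they are all positive. We identify a row $(u_j)_{j\in\mathbb Z}$ with the formal series $\sum u_jz^j$. The Toeplitz matrix $T(p)$ of $p(z)=\sum_{j\in\mathbb Z}a_jz^j$ has the rows $z^mp$, $m\in\mathbb Z$. We call $p$ an *Edrei series* if $T(p)$ is totally nonnegative and has a nonzero minor of order two.

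**Theorem 1** (Edrei [7]). *The Edrei series are exactly the Laurent expansions in $r<|z|<R$ of the functions*
$$
Kz^de^{Az+A_0/z}\,\frac{\prod_\mu(1+z/\beta_\mu)\prod_\mu(1+\beta'_\mu/z)}{\prod_\nu(1-z/\delta_\nu)\prod_\nu(1-\delta'_\nu/z)} .
$$
*Here $d\in\mathbb Z$ and $A,A_0\ge0$, the other parameters are positive, the products converge absolutely, and $r=\max\delta'_\nu<R=\min\delta_\nu$. If the corresponding product is empty, then $r=0$ or $R=\infty$.*

We denote this function by $p$ as well. Disregarding multiplicities, put
$$
Z=\{t>0:p(-t)=0\},\qquad P_+=\{\delta_\nu\},\qquad P_-=\{\delta'_\nu\}.
$$

**Definition.** The *Hurwitz-type matrix* $H(p,q)$ has the rows $\dots,z^{-1}p,\ z^{-1}q,\ p,\ q,\ zp,\ zq,\dots$. An *$\mathcal S$-function* is a function holomorphic outside $(-\infty,0]$ which is nonnegative on $(0,\infty)$ and has nonnegative imaginary part in the upper half-plane.

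**Theorem 2** (Dyachenko [5]). *Let $p$ be an Edrei series and $q\ne0$. The matrix $H(p,q)$ is totally nonnegative if and only if $q$ is an Edrei series sharing an annulus of convergence with $p$, and $q/p$ is an $\mathcal S$-function. This is also equivalent to the total nonnegativity of $T(Ap+Bq)$ and $T(Aq+Bzp)$ for all $A,B\ge0$.*

Our aim is to replace the rows $z^mq$ by arbitrary rows.

**Definition.** An *extension* of $T(p)$ is a matrix obtained from it by adding any set of real rows in any positions. An added row is *upper* if it precedes all rows of $T(p)$, and *lower* if it follows them all. Any other added row $i$ is *inner*. It lies between $z^{m_i}p$ and $z^{m_i+1}p$ for some integer $m_i$, and we write it as $z^{m_i}q_i(z)$.

The following is our main result.

**Theorem 3.** *Let $p$ be an Edrei series. An extension of $T(p)$ is totally nonnegative if and only if the following three conditions hold.*

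**(A)** *For each inner row, $q_i$ is the Laurent expansion in $r<|z|<R$ of $pF_i$, where*
$$
F_i(z)=c_i(0)+\sum_{t\in Z}\frac{c_i(t)\,z}{z+t}+c_i(\infty)\,z,\qquad \sum_{t\in Z}\frac{|c_i(t)|}{1+t}<\infty. \tag{1}
$$

**(B)** *For all integers $k\le l$, the following matrix $C_{kl}$ is totally nonnegative. Its rows are indexed by the inner rows with $k\le m_i\le l$, and its columns by $\{0\}\cup Z\cup\{\infty\}$ in increasing order. Its row $i$ is*
$$
\Big(\ \mathbf 1_{m_i=k}\,c_i(0),\quad \big(t^{m_i}c_i(t)\big)_{t\in Z},\quad \mathbf 1_{m_i=l}\,c_i(\infty)\ \Big).
$$

**(C)** *Each upper row $i$ has the entries $\sum_{\delta\in P_+}\gamma_i(\delta)\delta^{-j}$, $j\in\mathbb Z$, all these sums being convergent. The matrix $(\gamma_i(\delta))$, with columns ordered by decreasing $\delta$, is totally nonnegative. The same holds for the lower rows with $P_-$ in place of $P_+$.*

Condition (B) includes the nonnegativity of all coefficients in (1). These coefficients are determined by $q_i$. For instance, $c_i(t)=-q_i(-t)/(tp'(-t))$ when the zero $-t$ is simple.

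For Hurwitz-type matrices, Theorem 3 shows that a single row of the second series already carries all the information.

**Theorem 4.** *Let $T(p)$ have a nonzero minor of order two, and let $q$ be any real series. Denote by $H_1(p,q)$ the matrix with the rows*
$$
\dots,\ z^{-2}p,\ z^{-1}p,\ p,\ q,\ zp,\ z^2p,\ \dots
$$
*The following conditions are equivalent:*

*(a) $H(p,q)$ is totally nonnegative;*

*(b) $H_1(p,q)$ is totally nonnegative;*

*(c) $p$ is an Edrei series and $q=pF$, where $F$ has the form (1) with nonnegative coefficients.*

*The implication (b)$\Rightarrow$(a) becomes false if any one row or column is deleted from $H_1(p,q)$.*

Thus the conclusions of Theorem 2 follow from inequalities that are linear in $q$. The second series may also vary from row to row.

**Corollary 5.** *Let $p$ be an Edrei series. The matrix with the rows $\dots,z^mp,\ z^mq_m,\ z^{m+1}p,\dots$ is totally nonnegative if and only if every $q_m$ satisfies (A) with nonnegative coefficients and the matrix $(t^mc_m(t))_{m\in\mathbb Z,\,t\in Z}$ is totally nonnegative.*

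When $q_m$ does not depend on $m$, the last matrix is a Vandermonde matrix with rescaled columns. This is why no such condition appears in Theorem 2.

**Remark 6.** In general, minors of every order are needed in (B). If $p$ has $n$ distinct zeros, then any $n\times n$ matrix can be prescribed as $(t^mc_m(t))$ for $n$ added rows, including one whose only negative minor is its determinant.

At the other extreme, $p=e^{z+1/z}$ has neither zeros nor poles. The matrix $T(p)$ is strictly totally positive, but the only rows it admits are nonnegative combinations of two neighbours. Hence the theorem of Johnson and Smith [11], that a row can always be inserted into a finite matrix without destroying strict total positivity, fails for four-way infinite matrices.

The earlier criteria concern matrices invariant under a shift. Hurwitz matrices of polynomials were treated in [2, 13, 10], and those of singly infinite series in [4]. For longer periods see [8, 9, 14, 3]. In particular, [5] leaves open the question of sufficient conditions for total nonnegativity of the generalized Hurwitz matrix $(f_{Mj-i})_{i,j\in\mathbb Z}$. This is the periodic case of Theorem 3: take $p=\sum f_{Mj}z^j$, and use the series $\sum f_{Mj-n}z^j$, $0<n<M$, as the $q_i$ in every gap. By transposition, Theorem 3 also covers added columns. We do not treat the simultaneous addition of rows and columns.

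The proof of Theorem 2 passes through the matrices $T(Ap+Bq)$, and so it needs all the rows $z^mq$. We argue differently. After removing poles as in [1, 6], we turn the rows into functions on $(0,\infty)$. Eliminating the Toeplitz rows then produces exactly the differential operators of Widder's theory of the Stieltjes transform [18].

Below, $A[X;J]$ is the minor of $A$ with row set $X$ and column set $J$. We use the Cauchy–Binet formula and the following facts about finite matrices [15, Chapters 1–2].

- A matrix is strictly totally positive if its minors with consecutive rows and consecutive columns are positive (Fekete).
- Every totally nonnegative matrix is a limit of strictly totally positive ones (Whitney).
- The principal minors of a nonsingular totally nonnegative matrix are positive.

By *reflection* we mean reversing the order of both rows and columns. It preserves total nonnegativity, replaces $p(z)$ by $p(1/z)$, and exchanges upper and lower rows.

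## 2 Elimination in totally nonnegative matrices

Both lemmas of this section are variants of Whitney's reduction [17].

**Lemma 7.** *Let a finite totally nonnegative matrix $A=(a_{ij})$ have only positive entries in its row $s$. Then the matrix $B$ with the entries*
$$
b_{ij}=\operatorname{sign}(i-s)\left(\frac{a_{ij}}{a_{sj}}-\frac{a_{i,j-1}}{a_{s,j-1}}\right),\qquad i\ne s,
$$
*is totally nonnegative.*

*Proof.* By continuity we may assume that $A$ is strictly totally positive. Rescale its columns so that row $s$ consists of ones. Subtracting from each column the preceding one and expanding along row $s$ gives
$$
B[X;\{j+1,\dots,j+n\}]=A[X\cup\{s\};\{j,\dots,j+n\}]>0 .
$$
Fekete's criterion completes the proof. ∎

In the next lemma, the auxiliary column is needed on only a part of the matrix.

**Lemma 8.** *Let $A$ be totally nonnegative, and let its row $i'$ directly follow row $i$. Suppose that the part of $A$ down to row $i'$ stays totally nonnegative when a column $e$ is appended on the right, where $e$ vanishes above row $i$ and $e_{i'}>0$. Then subtracting $\lambda=e_i/e_{i'}$ times row $i'$ from row $i$ leaves the whole of $A$ totally nonnegative.*

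*Proof.* Write $Xi$ for $X\cup\{i\}$, and so on. We must show that
$$
A[Xi;J]\ge\lambda A[Xi';J]\qquad\text{whenever } i,i'\notin X. \tag{2}
$$
We use induction on the number of rows of $X$ below $i'$. If there are none, the minor with rows $Xii'$ and columns $J,e$ equals $e_{i'}A[Xi;J]-e_iA[Xi';J]$. This gives (2).

Otherwise let $s=\max X$, $Y=X\setminus\{s\}$ and $J'=J\setminus\{\max J\}$. We may assume that $A[Yi's;J]>0$. Then the principal minor $A[Yi';J']$ is positive too. The three-term determinantal identity and the induction hypothesis yield
$$
\begin{aligned}
A[Yi';J']\,A[Yis;J]&=A[Yi;J']\,A[Yi's;J]+A[Ys;J']\,A[Yii';J]\\
&\ge\lambda\,A[Yi';J']\,A[Yi's;J].
\end{aligned}
$$
Division by $A[Yi';J']$ proves (2). ∎

## 3 Inner rows and $\mathcal S$-functions

In Sections 3–5, $p$ is an Edrei series.

**Lemma 9.** *Let $\mathcal H$ be a totally nonnegative extension of $T(p)$. If $R=\infty$, then all upper rows vanish. If $R<\infty$, then:*

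*(i) $\mathcal H$ stays totally nonnegative when the row $(R^{-j})_j$ is placed below the upper rows and above all the others;*

*(ii) multiplying the upper rows by $z-R$ and all other rows by $R-z$ gives a totally nonnegative extension of $T((R-z)p)$.*

*Proof.* The minors of order two show that the support of $(a_j)$ is an interval, on which $a_{j+1}/a_j$ does not increase. The infimum of these ratios is $1/R$. An upper row $u$ satisfies $0\le u_{j+1}a_L\le u_ja_{L+1}$ for all $j$ and $L$. Hence $u=0$ if $R=\infty$.

If $R<\infty$, the rows $z^{-L}p/a_L$ tend entrywise to $(R^{-j})_j$ as $L\to+\infty$. This proves (i). Lemma 7, applied to finite submatrices containing the new row, gives (ii). ∎

By Theorem 1, $(R-z)p$ is again an Edrei series. By reflection, a pole at $r>0$ can be removed in the same way.

**Lemma 10.** *In a totally nonnegative extension of $T(p)$, each $q_i$ converges for $r<|z|<R$. The ratio $F_i=q_i/p$ continues meromorphically to $\mathbb C\setminus\{0\}$, with poles only in $-Z$. Moreover:*

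**(K)** *the functions $v_m(x)=x^m$ and $v_i(x)=x^{m_i}F_i(x)$, ordered as the corresponding Toeplitz and inner rows, form a totally nonnegative matrix with columns indexed by $x\in(0,\infty)$.*

*Proof.* Write $q_i=\sum b_jz^j$ and choose $L$ with $a_L>0$. The minors of order two in the rows $z^{m_i}p$, $z^{m_i}q_i$, $z^{m_i+1}p$ give
$$
0\le b_j\le\frac{b_L}{a_L}\,a_j\quad(j<L),\qquad 0\le b_j\le\frac{b_{L+1}}{a_L}\,a_{j-1}\quad(j>L+1).
$$
Thus $q_i$ converges in the annulus of $p$. Multiply the Toeplitz and inner rows on the right by the totally nonnegative matrix $(x^j/p(x))_{j\in\mathbb Z,\ r<x<R}$. This proves (K) on the interval $(r,R)$.

Removing a pole by Lemma 9 does not change the ratios $F_i$ or the set $Z$. After finitely many removals, the annulus contains any prescribed compact subset of $\mathbb C\setminus\{0\}$. The lemma follows. ∎

**Lemma 11.** *Suppose that smooth functions $F_i$ satisfy (K), and let $k\le l$ be integers. Then the functions*
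$$
(-1)^{l-m_i}\,\frac{d^{\,l-k}}{dx^{\,l-k}}\Big(x^{m_i-k-1}F_i(x)\Big),\qquad k\le m_i\le l, \tag{3}
$$
*form a totally nonnegative matrix with columns indexed by $x>0$.*

*Proof.* Apply Lemma 7 on finite grids and pass to the limit in the difference quotients. We find that if one row of a totally nonnegative family of smooth functions is a positive constant, then we may delete it, differentiate the other rows, and change the signs of those above it.

Now keep $v_{k+1},\dots,v_l$ and the inner rows with $k\le m_i\le l$, and divide all of them by $x^{k+1}$. Apply the above operation successively to the Toeplitz rows $k+1,\dots,l$. Each of them is a positive constant when its turn comes. Row $i$ changes sign exactly $l-m_i$ times. ∎

**Corollary 12.** *Every totally nonnegative extension of $T(p)$ satisfies (A).*

*Proof.* Widder's theorem ([18]; see also [16, Theorem 1]) states the following. If a smooth function $f$ on $(0,\infty)$ satisfies $(-1)^n(x^sf)^{(n+s)}\ge0$ for all integers $n,s\ge0$, then
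$$
f(x)=c+\int_{[0,\infty)}\frac{d\sigma(t)}{x+t}
$$
with $c\ge0$ and a nonnegative measure $\sigma$.

By (3) with $k=m_i-s$ and $l=m_i+n$, this applies to $f=F_i(x)/x$. By Lemma 10, $F_i$ is holomorphic and real on $(-\infty,0)\setminus(-Z)$. The Stieltjes inversion formula therefore shows that $\sigma$ is carried by $\{0\}\cup Z$. This is (1). ∎

## 4 Total nonnegativity and residues

In this section $\mathcal H$ is an extension of $T(p)$ by finitely many inner rows satisfying (A). We prove that
$$
\text{(K)}\ \Longrightarrow\ \text{(B)}\ \Longrightarrow\ \mathcal H\text{ is totally nonnegative.} \tag{4}
$$

**Lemma 13.** *The implications (4) hold if $c_i(0)=c_i(\infty)=0$ for all $i$.*

*Proof.* In this case (B) says that $C=(t^{m_i}c_i(t))_{i,\,t\in Z}$ is totally nonnegative.

Assume (K), and take $k=-n$ and $l=n-1$ in (3), where $n>\max|m_i|$. Up to a polynomial of degree at most $2n-2$, the function $x^{m_i+n}/(x+t)$ equals $(-t)^{m_i+n}/(x+t)$. Hence (3), multiplied by $(4x)^n/(2n-1)!$, becomes
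$$
\sum_{t\in Z}t^{m_i}c_i(t)\left(\frac{4xt}{(x+t)^2}\right)^{n}.
$$
For $x\in Z$ this tends to $x^{m_i}c_i(x)$ as $n\to\infty$, by dominated convergence. Thus $C$ is totally nonnegative.

Now assume (B), and let $N$ be the number of added rows. Entrywise limits preserve total nonnegativity, so we may make three successive approximations.

1. Truncate the sums in (1) to a finite set of zeros. The truncations converge uniformly on each circle $|z|=\text{const}$ that avoids $-Z$, so the Laurent coefficients converge.
2. Keeping the $F_i$, replace $p$ by $p\,e^{\varepsilon(z+1/z)}\prod_{n=1}^N(1+\varepsilon z/n)$ with small $\varepsilon>0$. After adding zero columns, $C$ is indexed by a finite set $Z_0$ of at least $N$ zeros.
3. Approximate this finite matrix $C$ by a strictly totally positive one, and change the $c_i(t)$ accordingly.

For $S\subset Z_0$ put $\pi_S=\prod_{t\in S}(z+t)$. The matrix $T(p/\pi_S)$ is now strictly totally positive. Indeed, it is the product of a totally nonnegative Toeplitz matrix with linearly independent rows and the matrix $T(e^{\varepsilon(z+1/z)})$. The minors of the latter are positive multiples of the transition probabilities of non-colliding simple random walks in continuous time [12], and these are positive.

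Take any finite set $X$ of consecutive rows of $\mathcal H$. For suitable $k\le l$, it consists of the Toeplitz rows $k+1,\dots,l$ and of $s\ge0$ inner rows with $k\le m_i\le l$. For such an inner row,
$$
\frac{z^{m_i+1}}{z+t}\equiv(-t)^{m_i-k}\,\frac{z^{k+1}}{z+t}
\quad\text{modulo the span of } z^{k+1},\dots,z^{m_i}.
$$
Moving this row above the $m_i-k$ Toeplitz rows that precede it in $X$ cancels the sign $(-1)^{m_i-k}$.

Next, let $S=\{t_1<\dots<t_s\}$. The $l-k+s$ polynomials
$$
\frac{\pi_S}{z+t_1},\ \dots,\ \frac{\pi_S}{z+t_s},\quad \pi_S,\ z\pi_S,\ \dots,\ z^{l-k-1}\pi_S
$$
have determinant $V(S)=\prod_{\mu<\nu}(t_\nu-t_\mu)$ in the monomial basis. To see this, note that $\pi_S$ is monic, and evaluate the first $s$ polynomials at the points $-t_\nu$.

The Cauchy–Binet formula now gives, for every column set $J$ of size $|X|$,
$$
\mathcal H[X;J]=\sum_{\substack{S\subset Z_0\\|S|=s}}
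\det\big(t^{m_i-k}c_i(t)\big)_{i,\ t\in S}\ V(S)\ T(p/\pi_S)\big[\{k+1,\dots,l+s\};J\big].
$$
Here $i$ runs over the inner rows in $X$. The sum is nonempty and all its terms are positive. By Fekete's criterion, the approximating matrix is strictly totally positive. ∎

**Lemma 14.** *The implications (4) hold for arbitrary $c_i(0)$ and $c_i(\infty)$.*

*Proof.* Assume (K) or (B). We remove the coefficients $c_i(\infty)$ and $c_i(0)$ by row operations that preserve the assumed property. Their inverses will preserve both (B) and the total nonnegativity of $\mathcal H$. The assertion then follows from Lemma 13. Zero rows are irrelevant, and we delete them whenever they occur.

Let $i$ be the topmost added row with $c_i(\infty)\ne0$. Put $m=m_i$, and let $i'$ be the next row of $\mathcal H$.

Under (K), consider the rows down to $i'$ and append the column
$$
e=\lim_{x\to\infty}x^{-m-1}v(x).
$$
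The result is totally nonnegative. Since $F_j(x)/x\to c_j(\infty)$ for every inner row $j$, the column $e$ vanishes above row $i$, and $e_i=c_i(\infty)$. In particular, $c_i(\infty)>0$ under either assumption.

*Case 1: $i'$ is the Toeplitz row $z^{m+1}p$.* Subtract $c_i(\infty)$ times this row from row $i$. The only effect is to replace $c_i(\infty)$ by zero. Since $e_{i'}=1$, Lemma 8 shows that (K) is preserved.

Among the matrices in (B), only the $C_{km}$ change. Their last column has a single nonzero entry, which is positive and stands at the bottom. Removing or restoring this entry preserves total nonnegativity.

*Case 2: $i'$ is an added row, so that $m_{i'}=m$.* This row is nonzero. A minor of order two involving $e$, or involving the last column of $C_{mm}$, therefore gives $c_{i'}(\infty)>0$. Subtract $c_i(\infty)/c_{i'}(\infty)$ times row $i'$ from row $i$.

By Lemma 8, this preserves (K). It also preserves (B): for $k\le m\le l$, apply Lemma 8 to $C_{kl}$ with the auxiliary column taken from the last column of $C_{km}$. The hypothesis holds because, down to row $i'$, the last column of $C_{kl}$ is either zero or equal to the auxiliary one. The inverse operation adds a positive multiple of a row of $C_{kl}$ to an adjacent row, so it preserves (B) too.

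In both cases the inverse operation on $\mathcal H$ adds a positive multiple of a row to an adjacent row, and so preserves total nonnegativity. After finitely many steps all $c_i(\infty)$ vanish.

The coefficients $c_i(0)$ are removed by the reflected procedure. It uses the lowest added row with $c_i(0)\ne0$, the row preceding it, and the column $\lim_{x\to0}x^{-m_i}v(x)$ or the first columns of the $C_{m_i l}$. These steps keep all $c_i(\infty)$ equal to zero. ∎

## 5 Upper and lower rows

**Lemma 15.** *Every totally nonnegative extension of $T(p)$ satisfies (C).*

*Proof.* By reflection it suffices to consider upper rows. The coefficients $\gamma_i(\delta)$, if they exist, are determined by the asymptotics of the row as $j\to+\infty$. We may therefore work with finitely many upper rows $u_i=\sum_ju_{ij}z^j$.

List the poles in $P_+$ with multiplicities as $\delta_1\le\delta_2\le\cdots$, and put $\omega_n=\prod_{\nu\le n}(z-\delta_\nu)$. Let $U^{(n)}_j$ be the column formed by the coefficients of $z^j$ in the series $\omega_nu_i$. Then
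$$
U_j^{(n+1)}=U_{j-1}^{(n)}-\delta_{n+1}U_j^{(n)}.
$$
Apply Lemma 9 repeatedly. If there are exactly $n$ poles, then all $U^{(n)}_j$ vanish. If there are more, the matrix $(U^{(n)}_j)_j$ stays totally nonnegative when the row $(\delta_{n+1}^{-j})_j$ is appended below it.

We claim that, for all $N$ and all $s$ not exceeding the number of poles,
$$
\big(U_N^{(s)},\ U_N^{(s-1)},\ \dots,\ U_N^{(0)}\big)\quad\text{is totally nonnegative.} \tag{5}
$$
To prove this, consider for $0\le n\le s$ the matrix
$$
\big(U^{(n)}_{N-s+n},\dots,U^{(n)}_N\ \big|\ U_N^{(n-1)},\dots,U_N^{(0)}\big).
$$
It is totally nonnegative for $n=0$. To pass from $n$ to $n+1$, go through the left block from left to right, and subtract from each column but the last $\delta_{n+1}$ times its right neighbour.

Each subtraction is justified by the transpose of Lemma 8. We apply that lemma both to the whole matrix and to the left block bordered below by $(\delta_{n+1}^{-j})_j$. The subtractions annihilate the entries of the bordering row one by one, so the current bordering row always serves as $e$. This proves (5).

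We finish with a limiting argument modelled on Hausdorff's solution of the moment problem. Let $h_d$ be the complete symmetric polynomial of degree $d$, with $h_d=0$ for $d<0$. Expand $z^{N-j}$ in the Newton basis $(\omega_n)$, multiply by $u_i$, and take the coefficient of $z^N$. For $N\ge j$ this gives
$$
u_{ij}=\sum_{n\ge0}h_{N-j-n}(\delta_1,\dots,\delta_{n+1})\,\big(U_N^{(n)}\big)_i . \tag{6}
$$
If there are finitely many poles, the sum stops at the last one, because the remainder annihilates $u_i$.

All terms in (6) are nonnegative. For the arguments $\delta_1,\dots,\delta_{n+1}$ we have
$$
h_{d+1}\ge\delta_{n+1}h_d,\qquad \lim_{d\to\infty}h_{d+1}/h_d=\delta_{n+1}.
$$
By the inequality, the part of (6) with $n\ge n_0$ is at most $u_{i,j-1}/\delta_{n_0+1}$. When there are infinitely many poles, this tends to zero as $n_0\to\infty$, uniformly in $N$.

Choose a subsequence $N\to\infty$ along which each term of (6) with $j=0$ converges, say to $\gamma_{in}$. The ratio limit and the tail estimate give
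$$
u_{ij}=\sum_n\gamma_{in}\,\delta_{n+1}^{-j}\qquad\text{for every } j\in\mathbb Z.
$$
By (5), the matrix $(\gamma_{in})$, with $n$ decreasing, is totally nonnegative. Summing the adjacent columns that belong to equal poles proves (C). ∎

**Lemma 16.** *Let $\mathcal H$ be an extension of $T(p)$ by finitely many inner rows satisfying (A) and (B). Let $D_\pm\subset P_\pm$ be finite sets. Place the rows $(\delta^{-j})_j$ above $\mathcal H$ for $\delta\in D_+$ and below it for $\delta\in D_-$, each group in order of decreasing $\delta$. The resulting matrix is totally nonnegative.*

*Proof.* We use induction on $|D_+|+|D_-|$, for all $p$ at once. The initial case is Lemma 14.

Suppose that $D_+\ne\emptyset$, and let $\delta=\max D_+$. Form the analogous matrix for the Edrei series $(1-z/\delta)p$, with the same functions $F_i$ and with $\delta$ removed from $D_+$. It is totally nonnegative by the induction hypothesis.

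Delete its columns $j<-L$ and put the row $(1,0,0,\dots)$ on top. Then multiply on the right by the upper triangular totally nonnegative matrix $(\delta^{\,n-j})_{-L\le n\le j}$. These operations preserve total nonnegativity. The top row becomes a positive multiple of $(\delta^{-j})_j$.

As $L\to\infty$, the Toeplitz and inner rows tend to those of $\mathcal H$. Every other row $(\eta^{-j})_j$ has $\eta<\delta$, and tends to itself divided by $1-\eta/\delta$. This gives the required matrix up to positive row factors.

If $D_+=\emptyset$, use the reflected construction with $\delta=\min D_-$ and the series $(1-\delta/z)p$. ∎

## 6 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Suppose that the extension is totally nonnegative. Corollary 12 gives (A), and Lemma 15 gives (C). Lemma 10 gives (K), so Lemma 14, applied to each finite set of inner rows, gives (B).

Conversely, assume (A)–(C). Each minor involves finitely many added rows, so we may delete the others. By passing to a limit, we may also truncate the sums in (C) to finite sets $D_\pm$.

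The extension is then the matrix of Lemma 16 multiplied on the left by a block diagonal matrix. The blocks are the matrix $(\gamma_i(\delta))$ of the upper rows, an identity matrix, and the matrix $(\gamma_i(\delta))$ of the lower rows. Both factors are totally nonnegative, and so is their product. ∎

*Proof of Corollary 5.* With one added row in each gap, the first and last columns of $C_{kl}$ vanish outside the upper left and lower right corners. Hence $C_{kl}$ is totally nonnegative exactly when these two entries are nonnegative and the block $(t^mc_m(t))$ is totally nonnegative. It remains to apply Theorem 3. ∎

*Proof of Theorem 4.* The implication (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from Theorem 3. Under (c), the matrix $(t^mc(t))$ is a generalized Vandermonde matrix with nonnegative column factors. Corollary 5 then gives (a).

It remains to show that nothing can be deleted. Without the row $q$, or without one of the columns, some coefficient of $q$ is unrestricted and may be negative.

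Suppose that the row $z^np$ is deleted. By reflection we may assume that $n\ge1$. Take $p=(1+z)^2$ and put
$$
w_m=\begin{cases}z^m\big(n-m+(n-m+1)z\big),& m\le n,\\[2pt] z^m(1+z),& m>n.\end{cases}
$$
The rows $w_m$ form a bidiagonal matrix with nonnegative entries, which is totally nonnegative. Hence so is the matrix with the rows $\dots,w_m,\ w_m+w_{m+1},\ w_{m+1},\dots$. Moreover,
$$
w_m+w_{m+1}=(n-m)\,z^mp\quad(m<n),\qquad w_m+w_{m+1}=z^mp\quad(m>n).
$$
Thus, for $q=w_1=z(n-1+nz)$, the matrix $H_1(p,q)$ without the row $z^np$ is totally nonnegative. However, $q(-1)=1$, so $q/p$ has a double pole. Therefore (c) fails, and so does (a). ∎

## References

1. M. Aissen, I. J. Schoenberg, A. M. Whitney, On the generating functions of totally positive sequences I, *J. Analyse Math.* 2 (1952).
2. B. A. Asner, On the total nonnegativity of the Hurwitz matrix, *SIAM J. Appl. Math.* 18 (1970).
3. C. A. Athanasiadis, D. G. Wagner, Veronese sections and interlacing matrices of polynomials and formal power series, arXiv:2404.12989.
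4. A. Dyachenko, Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions, *Complex Anal. Oper. Theory* 8 (2014).
5. A. Dyachenko, Hurwitz matrices of doubly infinite series, *Linear Algebra Appl.* 530 (2017); arXiv:1608.04440.
6. A. Dyachenko, Hurwitz-type matrices of doubly infinite series, arXiv:1609.08914.
7. A. Edrei, On the generating function of a doubly infinite, totally positive sequence, *Trans. Amer. Math. Soc.* 74 (1953).
8. T. N. T. Goodman, Q. Sun, Total positivity and refinable functions with general dilation, *Appl. Comput. Harmon. Anal.* 16 (2004).
9. O. Holtz, S. Khrushchev, O. Kushel, Generalized Hurwitz matrices, generalized Euclidean algorithm, and forbidden sectors of the complex plane, *Comput. Methods Funct. Theory* 16 (2016).
10. O. Holtz, M. Tyaglov, Structured matrices, continued fractions, and root localization of polynomials, *SIAM Rev.* 54 (2012).
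11. C. R. Johnson, R. L. Smith, Line insertions in totally positive matrices, *J. Approx. Theory* 105 (2000).
12. S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959).
13. J. H. B. Kemperman, A Hurwitz matrix is totally positive, *SIAM J. Math. Anal.* 13 (1982).
14. T. Lam, P. Pylyavskyy, Total positivity in loop groups I: whirls and curls, *Adv. Math.* 230 (2012).
15. A. Pinkus, *Totally Positive Matrices*, Cambridge University Press, 2010.
16. A. D. Sokal, Real-variables characterization of generalized Stieltjes functions, *Expo. Math.* 28 (2010).
17. A. M. Whitney, A reduction theorem for totally positive matrices, *J. Analyse Math.* 2 (1952).
18. D. V. Widder, The Stieltjes transform, *Trans. Amer. Math. Soc.* 43 (1938).
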